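\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\vskip 18pt{\bf #1}\par\nopagebreak\vskip 10pt}
\newcommand{\stat}[1]{\par\vskip 10pt{\bf #1}}
\newcommand{\eop}{\qquad$\Box$\par\vskip 10pt}

\begin{document}
\begin{center}
{\Large\bf Eigenvalue inequalities for\\[4pt] non-monotone concave functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
\noindent
We extend the Aujla-Bourin inequality $f(A+B)\le Uf(A)U^*+Vf(B)V^*$ from monotone concave functions to all concave functions with $f(0)\ge0$: it is enough to conjugate the positive and the negative part of $f(A+B)$ separately. We then find the optimal remainder for the inequality in its original form, and we determine all continuous concave functions that need no remainder. For $m$ matrices of order $n$, the inequality always holds for a mean of $\min\{m,n\}$ unitary conjugates of its left-hand side, and this number is best possible.
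\end{abstract}

{\bf AMS} classification: 15A42; 15A45; 47A30

\head{1. Introduction}

We write ${\cal M}_n\supset{\cal H}_n\supset{\cal S}_n$ for the complex, the Hermitian and the positive semidefinite matrices of order $n$. The letter $J$ denotes either an interval $[0,r]$, $r>0$, or the half-line $[0,\infty)$, in which case $r=\infty$. A Hermitian matrix belongs to ${\cal H}_n(J)$ when its eigenvalues lie in $J$. Scalars are identified with multiples of the identity, and monotonicity is meant in the wide sense.

For a Hermitian $H$, the vectors $\lambda^\downarrow(H)$ and $\lambda^\uparrow(H)$ list the eigenvalues in decreasing and in increasing order, $H=H_+-H_-$ is the decomposition into positive and negative parts, and $H_{\cal E}$ is the compression onto a subspace ${\cal E}$. We write $H\simeq K$ if $H=UKU^*$ for some unitary $U$, and $H\lesssim K$ if $H\le UKU^*$ for some unitary $U$. The latter relation is the same as $\lambda^\downarrow(H)\le\lambda^\downarrow(K)$. It is preserved by direct sums and by increasing functions.

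Rotfel'd [12] proved that $\tr f(A+B)\le\tr f(A)+\tr f(B)$ for $A,B\in{\cal S}_n$ and every concave $f$ with $f(0)\ge0$. When $f$ is moreover monotone, Aujla and Bourin [3, Theorem 2.1] obtained unitaries $U,V$ such that
\begin{equation}\label{AB}
f(A+B)\le Uf(A)U^*+Vf(B)V^*.
\end{equation}
For increasing $f$, Aouichaoui and Lee [1] recently showed that one can require $Uf(A)U^*\le f(A+B)$ as well, solving a problem of Audenaert and Kittaneh [2]. Bourin and Lee [5] asked whether monotonicity is needed in (\ref{AB}), and T.~Zhang found that it cannot simply be dropped (see the account in [1, Section 4]). For instance, if $f(t)=t-t^2$ and $A,B$ are non-commuting rank one projections, then $f(A)=f(B)=0$, while $f(A+B)$ has a positive eigenvalue. Further unitary conjugates of $f(A)$ and $f(B)$ are of no help in this example. Two questions remain: what replaces (\ref{AB}) for a general concave function, and for which concave functions is (\ref{AB}) true as it stands?

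Section 2 answers the first question. For every concave $f$ with $f(0)\ge0$ there are unitaries $U,V,W$ such that
$$
f(A+B)_+-Wf(A+B)_-W^*\le Uf(A)U^*+Vf(B)V^*.
$$
This contains both the Aujla-Bourin theorem and the whole of Rotfel'd's inequality.

Section 3 answers the second question for continuous functions, by finding the optimal remainder in (\ref{AB}). On the half-line, a continuous concave $f$ with $f(0)\ge0$ satisfies (\ref{AB}) if and only if it is increasing or $\sup f\le 2f(0)$. Section 4 is about means over a unitary orbit. For two summands it gives
$$
\frac{f(A+B)+Wf(A+B)W^*}{2}\le Uf(A)U^*+Vf(B)V^*,
$$
again for every concave $f$ with $f(0)\ge0$. The theorems of Sections 3 and 4 are proved, in sharp form, for any number of summands.

\head{2. Subadditivity inequalities for concave functions}

Our main result is:

\stat{Theorem 2.1.} {\it Let $f$ be a concave function on $J$ with $f(0)\ge0$, and let $A,B\in{\cal S}_n$ with $A+B\in{\cal H}_n(J)$. Then there are unitaries $U,V,W\in{\cal M}_n$ such that
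$$
f(A+B)_+-Wf(A+B)_-W^*\le Uf(A)U^*+Vf(B)V^*.
$$
}

Taking traces we get Rotfel'd's inequality. If $f$ is monotone, then $f-f(0)$ has constant sign, and the theorem applied to $f-f(0)$ gives (\ref{AB}). More generally, one of the two terms on the left vanishes whenever $f(A+B)$ is semidefinite. Hence:

\stat{Corollary 2.2.} {\it If, in Theorem 2.1, $f(A+B)\ge0$ or $f(A+B)\le0$, then {\rm(\ref{AB})} holds. In particular {\rm(\ref{AB})} holds for every non-negative concave function on $[0,r]$, monotone or not.}

\vskip 10pt
Thus (\ref{AB}) is true for the entropy function $-t\log t$ and for $t(1-t)$, provided that $A+B\le1$.

We shall use three known results.

\vskip 5pt
{\bf Fact 1} ([3, Theorem 2.1] and induction). {\it If $g$ is monotone and concave on $[0,\infty)$, $g(0)\ge0$, and $A_1,\dots,A_m\in{\cal S}_n$, then $g(\sum A_i)\le\sum U_ig(A_i)U_i^*$ for some unitaries $U_i$. For monotone convex $g$ with $g(0)\le0$ the inequality is reversed.}

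\vskip 5pt
{\bf Fact 2} ([4], see also [5, Theorem 2.1]). {\it If $g$ is monotone and concave on an interval containing the spectrum of a Hermitian $H$, then $g(H)_{\cal E}\lesssim g(H_{\cal E})$ for every subspace ${\cal E}$.}

\vskip 5pt
{\bf Fact 3} ([8], see also [7]). {\it For fixed $n$ and $l$, the tuples $(\lambda^\downarrow(H_1),\dots,\lambda^\downarrow(H_l))$ with $H_i\in{\cal H}_n$ and $H_1+\dots+H_l=0$ form a convex cone.}

\vskip 5pt
When only finitely many values of a function matter, we may replace it by its piecewise affine interpolant, which inherits concavity, convexity and monotonicity. So Fact 1 also applies to functions defined only on $J$, and a concave function may be assumed continuous on a compact interval. We also use the following remark: if the matrices $T_1,\dots,T_m$ have the same number of columns, then
\begin{equation}\label{gram}
[\,T_iT_j^*\,]_{i,j=1}^m\quad\mbox{and}\quad\sum_{i=1}^mT_i^*T_i\quad\mbox{have the same nonzero eigenvalues.}
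\end{equation}

Theorem 2.1 comes from two lemmas. The first is a Jensen inequality for all the diagonal blocks of a matrix at once. For monotone functions it reduces to Fact 2, and Massey [10] used that case to rederive the convex form of (\ref{AB}). The idea of splitting a space at the extremum of $f$ is Bourin's [4]. A different non-monotone Jensen inequality, for convex combinations, is due to Zhou [14, Theorem 17].

\stat{Lemma 2.3.} {\it Let $H$ be Hermitian on ${\cal E}_1\oplus\dots\oplus{\cal E}_m$ and let $f$ be concave on an interval containing its spectrum. Then there is $G\simeq f(H)$ such that
$$
G_{{\cal E}_i}\le f(H_{{\cal E}_i}),\qquad 1\le i\le m.
$$
}

{\bf Proof.} We may assume that $f$ attains its maximum, say at $t_0$. Put
\begin{equation}\label{gh}
g(t)=f(\min\{t,t_0\}),\qquad h(t)=f(\max\{t,t_0\}).
\end{equation}
Both functions are concave and dominate $f$; $g$ is increasing and $h$ is decreasing. Split ${\cal E}_i={\cal E}_i'\oplus{\cal E}_i''$ into the spectral subspaces of $H_{{\cal E}_i}$ for the eigenvalues $\le t_0$ and $>t_0$. Let $H'$ and $H''$ be the compressions of $H$ onto $\oplus_i{\cal E}_i'$ and $\oplus_i{\cal E}_i''$, and let $d',d''$ be their orders. By interlacing,
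$$
f(\lambda_j^\uparrow(H))\le g(\lambda_j^\uparrow(H'))\quad(j\le d'),\qquad
f(\lambda_j^\downarrow(H))\le h(\lambda_j^\downarrow(H''))\quad(j\le d'').
$$
Since $d'+d''$ is the order of $H$, each eigenvalue of $H$ occurs here exactly once. Therefore
\begin{equation}\label{split}
f(H)\lesssim K:=g(H')\oplus h(H'').
\end{equation}
On the other hand, Fact 2 gives
$$
K_{{\cal E}_i}=g(H')_{{\cal E}_i'}\oplus h(H'')_{{\cal E}_i''}\lesssim g(H_{{\cal E}_i'})\oplus h(H_{{\cal E}_i''})=f(H_{{\cal E}_i}).
$$
Choose unitaries $U_i$ on ${\cal E}_i$ with $U_iK_{{\cal E}_i}U_i^*\le f(H_{{\cal E}_i})$, and choose $G_0\simeq f(H)$ with $G_0\le K$. Then $G=(\oplus U_i)G_0(\oplus U_i)^*$ has the required properties.\eop

A positive semidefinite block matrix is a sum of unitary conjugates of its diagonal blocks, completed by zeros [5, Lemma 3.4]. The second lemma is a substitute for indefinite matrices. Eigenvalues of diagonal blocks were studied by Thompson and Freede [13], and related to Horn's problem by Li and Poon [9]. The pair $ZZ^*$, $Z^*Z$ below was suggested by Paradan's description [11] of the Horn cone of $U(p,q)$.

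\stat{Lemma 2.4.} {\it Let $G=\begin{pmatrix}P&X\\X^*&Q\end{pmatrix}\in{\cal H}_{2n}$ have blocks in ${\cal M}_n$ and eigenvalues $\gamma_1\ge\dots\ge\gamma_{2n}$. Put $\Gamma_1=\diag(\gamma_1,\dots,\gamma_n)$ and $\Gamma_2=\diag(\gamma_{n+1},\dots,\gamma_{2n})$. Then there is $Z\in{\cal M}_n$ such that
$$
P+ZZ^*\simeq\Gamma_1,\qquad Q-Z^*Z\simeq\Gamma_2.
$$
Consequently, for some unitaries $U,V,W\in{\cal M}_n$,
\begin{equation}\label{halves}
\Gamma_1+W\Gamma_2W^*=UPU^*+VQV^*.
\end{equation}
}

{\bf Proof.} Adding a scalar to $G$, we may assume $G\ge0$. If $T_1,T_2$ are the two block rows of $G^{1/2}$, then
$$
G=T_1^*T_1+T_2^*T_2,\qquad T_1^*T_1\simeq P\oplus0_n,\qquad T_2^*T_2\simeq Q\oplus0_n.
$$
Let $E=I_n\oplus0_n$ and $t>0$. By Fact 3 we may add, term by term, the ordered eigenvalues in this identity and in the identity $tE=tE+0$. This gives matrices $P_t\simeq(P+t)\oplus0_n$ and $Q_t\simeq Q\oplus0_n$ with
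$$
P_t+Q_t\simeq(\Gamma_1+t)\oplus\Gamma_2.
$$
Write $P_t=S_1^*S_1$ and $Q_t=S_2^*S_2$, where $S_1,S_2$ are $n\times2n$ matrices with $S_1S_1^*=P+t$ and $S_2S_2^*=Q$. Setting $X_t=S_1S_2^*$, we get from (\ref{gram})
\begin{equation}\label{Gt}
\begin{pmatrix}P+t&X_t\\X_t^*&Q\end{pmatrix}\simeq(\Gamma_1+t)\oplus\Gamma_2.
\end{equation}
Comparing the traces of the squares in (\ref{Gt}), and in $G\simeq\Gamma_1\oplus\Gamma_2$, we find
$$
\tr X_t^*X_t=\tr X^*X+t\,\tr(\Gamma_1-P).
$$
Hence $t^{-1/2}X_t$ converges to some $Z$ along a sequence $t\to\infty$.

Fix a real number $s$. Subtract $s$, respectively $t+s$, from both sides of (\ref{Gt}) and take determinants. For large $t$, Schur complements give
\begin{align*}
\frac{\det(\Gamma_1+t-s)}{\det(P+t-s)}\,\det(\Gamma_2-s)&=\det\big(Q-s-X_t^*(P+t-s)^{-1}X_t\big),\\
\frac{\det(\Gamma_2-t-s)}{\det(Q-t-s)}\,\det(\Gamma_1-s)&=\det\big(P-s-X_t(Q-t-s)^{-1}X_t^*\big).
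\end{align*}
Both fractions tend to $1$. In the limit,
$$
\det(\Gamma_2-s)=\det(Q-Z^*Z-s),\qquad\det(\Gamma_1-s)=\det(P+ZZ^*-s).
$$
As $s$ is arbitrary, the first assertion follows. Finally, take a unitary $V_0$ with $ZZ^*=V_0Z^*ZV_0^*$. Then
$$
(P+ZZ^*)+V_0(Q-Z^*Z)V_0^*=P+V_0QV_0^*,
$$
and a unitary conjugation turns this into (\ref{halves}).\eop

{\bf Proof of Theorem 2.1.} Let $F=f(A+B)$. By (\ref{gram}),
$$
H=\begin{pmatrix}A&A^{1/2}B^{1/2}\\B^{1/2}A^{1/2}&B\end{pmatrix}\simeq(A+B)\oplus0_n.
$$
Since $f(0)\ge0$, we have $F\oplus0_n\lesssim f(H)$. So the matrix provided by Lemma 2.3 dominates some $G\simeq F\oplus0_n$, and the diagonal blocks of this $G$ satisfy $P\le f(A)$ and $Q\le f(B)$. The $n$ largest eigenvalues of $F\oplus0_n$ are those of $F_+$, and the $n$ smallest are those of $-F_-$. Thus (\ref{halves}) yields unitaries such that
$$
F_+-WF_-W^*=UPU^*+VQV^*\le Uf(A)U^*+Vf(B)V^*.\qquad\Box
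$$

All our sharpness statements come from one construction.

\stat{Example 2.5.} Let $C_0\in{\cal S}_m$ be diagonal and let $e_1,\dots,e_m$ be an orthonormal basis of $\mathbb C^m$ whose coordinates all have modulus $m^{-1/2}$ (the Fourier basis). For $n\ge m$ put
$$
A_i=C_0^{1/2}e_ie_i^*C_0^{1/2}\oplus0_{n-m},\qquad1\le i\le m.
$$
Then $\sum A_i=C_0\oplus0_{n-m}$, and each $A_i$ has the eigenvalues $\frac1m\tr C_0,0,\dots,0$.

\vskip 10pt
As a first use, take $m=n=2$, $C_0=\diag(1,\frac13)$ and $f(t)=\min\{2t,1-t\}$ on $[0,1]$. Then $f(A_1)+f(A_2)=C_0/2$ has operator norm $\frac12$, while $f(A_1+A_2)$ has operator norm $\frac23$. So the Bourin-Uchiyama inequality $\|f(A+B)\|\le\|f(A)+f(B)\|$ of [6], unlike (\ref{AB}), does not extend to non-negative concave functions on a bounded interval.

\head{3. Subadditivity inequalities with an optimal remainder}

For a continuous concave function $f$ on $J$, put
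$$
z=\sup\{t\in J:\ f(t)\ge f(0)\}.
$$
If $z=r$, then $f\ge f(0)$ on $J$, a case settled by Corollary 2.2. If $z<r$, then $f(z)=f(0)$, $f\ge f(0)$ on $[0,z]$, and $f<f(0)$ beyond $z$. In this case we define
$$
\psi(s)=\max\{f(t)-f(0):\ (z-s)_+\le t\le z\},\qquad s\ge0.
$$

\stat{Theorem 3.1.} {\it Let $f$ be continuous and concave on $J$, with $f(0)=0$ and $z<r$. Let $m\ge2$, $A_1,\dots,A_m\in{\cal S}_n$ and $C=\sum A_i\in{\cal H}_n(J)$. Then there are unitaries $U_i,W_j$ such that
\begin{equation}\label{rem}
f(C)\le\sum_{i=1}^mU_if(A_i)U_i^*+\psi\Big(\sum_{j=1}^{m-1}W_j(C-z)_+W_j^*\Big).
\end{equation}
For $n\ge m$ the function $\psi$ is optimal: if an increasing function $\chi$ can replace $\psi$ for all such $A_i$, then $\chi((m-1)s)\ge\psi((m-1)s)$ whenever $s\ge0$ and $z+s\in J$.}

\vskip 10pt
The numbers $(m-1)s$ cover all the points at which $\psi$ can be evaluated in (\ref{rem}). The remainder vanishes if $f$ is decreasing or if $C\le z$, and it never exceeds $\max f$. We can now say exactly when no remainder is needed.

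\stat{Theorem 3.2.} {\it Let $f$ be continuous and concave on $J$ with $f(0)\ge0$, and let $m\ge2$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] For every $n$ and all $A_1,\dots,A_m\in{\cal S}_n$ with $\sum A_i\in{\cal H}_n(J)$, there are unitaries $U_i$ such that $f(\sum A_i)\le\sum U_if(A_i)U_i^*$.
\item[{\rm(ii)}] The same holds for one value of $n\ge m$.
\item[{\rm(iii)}] Either $z=r$, or $f(t)\le mf(0)$ for all $t\in J$ with $t\ge z-(m-1)(r-z)$.
\end{itemize}
On the half-line, {\rm(iii)} says that $f$ is increasing or $\sup f\le mf(0)$.}

\vskip 10pt
For example, $c+t-t^2$ satisfies (\ref{AB}) on $[0,\infty)$ exactly when $c\ge\frac14$. When $f(0)=0$ we need not assume concavity, whose necessity is already noted in [3]:

\stat{Corollary 3.3.} {\it A continuous function $f$ on $J$ with $f(0)=0$ satisfies {\rm(\ref{AB})}, for all $n$ and all $A,B\in{\cal S}_n$ with $A+B\in{\cal H}_n(J)$, if and only if it is concave and does not change sign.}

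\vskip 10pt
The proofs compare positive semidefinite matrices of different orders. For such matrices, write
$$
R\lhd(R_1,\dots,R_l)
$$
if $R\le\sum Y_iR_iY_i^*$ for some rectangular contractions $Y_i$. Since $YSY^*\lesssim S$ for $S\ge0$ and a square contraction $Y$, it is equivalent to ask that $R\le\sum U_iR_iU_i^*$ with unitaries $U_i$, after all the matrices have been completed by zeros to any common order. In particular, only the nonzero eigenvalues matter. These relations can be substituted into one another, and they are stable under termwise direct sums. By Fact 1, they are preserved by increasing concave functions on $[0,\infty)$ that vanish at $0$. By (\ref{gram}), $R\lhd(R_1,\dots,R_l)$ holds if $R\ge0$ is a block matrix with diagonal blocks $R_i$. For indefinite matrices we have:

\stat{Lemma 3.4.} {\it Let $G$ be a Hermitian block matrix with diagonal blocks $G_1,\dots,G_m$ of arbitrary orders. Then
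$$
G_+\lhd\big((G_1)_+,\dots,(G_m)_+,\underbrace{G_-,\dots,G_-}_{m-1}\big).
$$
}

{\bf Proof.} First let $m=2$ and let $d$ be the order of $G$. Insert zero rows and columns so that both diagonal blocks have order $d$. The new matrix is unitarily conjugate to $G\oplus0_d$, so Lemma 2.4 applies with $\Gamma_1\simeq G_+$ and $\Gamma_2\simeq-G_-$. It gives
$$
G_+=U(G_1\oplus0)U^*+V(G_2\oplus0)V^*+WG_-W^*,
$$
whence $G_+\lhd((G_1)_+,(G_2)_+,G_-)$. For $m>2$, let $Q$ be obtained from $G$ by deleting the first block row and column. Then $G_+\lhd((G_1)_+,Q_+,G_-)$. Apply the induction hypothesis to $Q$, and note that $Q_-\lhd(G_-)$ by interlacing.\eop

{\bf Proof of Theorem 3.1.} The function $f$ attains its maximum at some $t_0\in[0,z]$. Define $g,h$ by (\ref{gh}). Then $g$ and $\psi(s)=f(\max\{z-s,t_0\})$ are increasing and concave on $[0,\infty)$, both vanish at $0$, and
\begin{equation}\label{hpsi}
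h(t)_+=\psi((z-t)_+),\qquad t\in J.
\end{equation}
Put $F=f(C)$ and $\Delta=(C-z)_+$. Let ${\cal P}$ and ${\cal N}$ be the spectral subspaces of $F$ for $[0,\infty)$ and $(-\infty,0)$. We bound $F_{\cal P}$ and $F_{\cal N}$ in turn.

Let $H=[A_i^{1/2}A_j^{1/2}]\simeq C\oplus0$ and form $H',H''$ as in the proof of Lemma 2.3. Their diagonal blocks are $A_i'$ and $A_i''$, where $A_i=A_i'\oplus A_i''$ is the spectral splitting at $t_0$. Since $g\ge0$, (\ref{split}) gives
\begin{equation}\label{r1}
F_+\oplus0\lesssim g(H')\oplus h(H'')_+.
\end{equation}
From $H'\lhd(A_1',\dots,A_m')$ we get
\begin{equation}\label{r2}
g(H')\lhd\big(f(A_1'),\dots,f(A_m')\big).
\end{equation}
Next apply Lemma 3.4 to $G=z-H''$. By interlacing, $G_-=(H''-z)_+\lhd(\Delta)$. Collecting the last $m-1$ terms into a single matrix $D_0$, we obtain
$$
(z-H'')_+\lhd\big((z-A_1'')_+,\dots,(z-A_m'')_+,D_0\big),\qquad D_0\lhd(\underbrace{\Delta,\dots,\Delta}_{m-1}).
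$$
Applying $\psi$ to the first relation and using (\ref{hpsi}),
\begin{equation}\label{r3}
h(H'')_+\lhd\big(f(A_1'')_+,\dots,f(A_m'')_+,\psi(D_0)\big).
\end{equation}
As $f(A_i)_+=f(A_i')\oplus f(A_i'')_+$, the relations (\ref{r1}), (\ref{r2}) and (\ref{r3}) show that
$$
F_+\lhd\big(f(A_1)_+,\dots,f(A_m)_+,\psi(D_0)\big).
$$
Write this with unitaries on a space containing $\mathbb C^n$, compress onto ${\cal P}$, and use Fact 2 for the last term. We get positive semidefinite operators $K_i$ and $D_1$ on ${\cal P}$ with
\begin{equation}\label{pos}
F_{\cal P}\le\sum_{i=1}^mK_i+\psi(D_1),\qquad K_i\lhd(f(A_i)_+),\qquad D_1\lhd(D_0).
\end{equation}

The function $\max\{-f,0\}$ is increasing and convex and vanishes at $0$. So Fact 1 gives $F_-\ge\sum V_if(A_i)_-V_i^*$ for some unitaries $V_i$. Each summand lies between $0$ and $F_-$, hence has the form $0\oplus L_i$ on ${\cal P}\oplus{\cal N}$. Thus $F_{\cal N}\le-\sum L_i$, and with (\ref{pos}),
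\begin{equation}\label{both}
F\le\sum_{i=1}^m\big(K_i\oplus(-L_i)\big)+\psi(D_1\oplus0).
\end{equation}
Let $p=\dim{\cal P}$. Since $f(A_i)_-\simeq0_p\oplus L_i$, the $p$ largest eigenvalues of $f(A_i)$ are non-negative. Hence
\begin{align*}
\lambda_j^\downarrow(f(A_i))&=\lambda_j^\downarrow(f(A_i)_+)\ge\lambda_j^\downarrow(K_i)&&(j\le p),\\
\lambda_j^\downarrow(f(A_i))&\ge\lambda_j^\downarrow(-f(A_i)_-)=\lambda_{j-p}^\downarrow(-L_i)&&(j>p),
\end{align*}
that is, $K_i\oplus(-L_i)\lesssim f(A_i)$. Moreover $D_1\oplus0\le D:=\sum_{j=1}^{m-1}W_j\Delta W_j^*$ for some unitaries $W_j\in{\cal M}_n$, so $\psi(D_1\oplus0)\le\psi(WDW^*)$ for some unitary $W$. Now (\ref{both}) gives (\ref{rem}).

For the optimality, let $s\ge0$ with $z+s\in J$. Use Example 2.5 with
\begin{equation}\label{test}
C_0=\diag(x,z+s,\dots,z+s),\qquad(z-(m-1)s)_+\le x\le z.
\end{equation}
Then $\frac1m\tr C_0\ge z$, so $f(A_i)\le0$. Also $(C-z)_+\le s$, and $f(x)$ is an eigenvalue of $f(C)$. Thus (\ref{rem}) with $\chi$ in place of $\psi$ forces $f(x)\le\chi((m-1)s)$. Take the maximum over $x$.\eop

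{\bf Proof of Theorem 3.2.} Assume (iii). If $z=r$, then $f\ge0$ on $J$, and (i) follows from Corollary 2.2 by induction on $m$. If $z<r$, apply Theorem 3.1 to $f-f(0)$. It gives
$$
f\Big(\sum A_i\Big)+(m-1)f(0)\le\sum U_if(A_i)U_i^*+\psi(D),
$$
where the eigenvalues of $D\ge0$ do not exceed $(m-1)(r-z)$. By (iii), $\psi(D)\le(m-1)f(0)$, and (i) follows.

Clearly (i) implies (ii). Assume (ii) and $z<r$, and let $x\in J$ with $x\ge z-(m-1)(r-z)$. If $x>z$, then $f(x)<f(0)\le mf(0)$. If $x\le z$, then (\ref{test}) holds for some $s\ge0$ with $z+s\in J$. The matrices of Example 2.5 then satisfy $f(A_i)\le f(0)$, while $f(x)$ is an eigenvalue of $f(\sum A_i)$. So $f(x)\le mf(0)$.

For the last sentence, recall that a concave function which is bounded below on $[0,\infty)$ is increasing.\eop

{\bf Proof of Corollary 3.3.} Sufficiency is contained in Corollary 2.2. Conversely, take traces in (\ref{AB}) for Example 2.5 with $C_0=\diag(x,y)$. This gives $f(x)+f(y)\le2f(\frac{x+y}2)$, so $f$ is concave. If $f$ took both signs, we would have $0<z<r$ and $f>0$ on $(0,z)$, contrary to Theorem 3.2\,(iii).\eop

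\head{4. Inequalities for means over a unitary orbit}

In the non-monotone Jensen inequality of [4], the price for dropping monotonicity is a mean of two unitary conjugates. Subadditivity has a version of the same kind, and we can determine how many conjugates it requires.

\stat{Theorem 4.1.} {\it Let $f$ be concave on $J$ with $f(0)\ge0$. Let $A_1,\dots,A_m\in{\cal S}_n$, $C=\sum A_i\in{\cal H}_n(J)$, and $k=\min\{m,n\}$. Then there are unitaries $U_i,W_j\in{\cal M}_n$ such that
\begin{equation}\label{mean}
\frac1k\sum_{j=1}^kW_jf(C)W_j^*\le\sum_{i=1}^mU_if(A_i)U_i^*.
\end{equation}
}

\stat{Proposition 4.2.} {\it Let $f$ be any continuous concave function on $J$ that vanishes at $0$ and takes both signs, and let $m,n\ge2$. Then there are $A_1,\dots,A_m$ as in Theorem 4.1 for which the left-hand side of {\rm(\ref{mean})} cannot be replaced by any convex combination of fewer than $k$ unitary conjugates of $f(C)$.}

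\vskip 10pt
Call $\frac1k\sum_{j=1}^kW_jXW_j^*$, with unitaries $W_j$, a $k$-mean of $X$. If $X\lesssim Y$, then every $k$-mean of $X$ is dominated by a $k$-mean of $Y$. A direct sum of $k$-means is a $k$-mean of the direct sum, and $X$ is a $k$-mean of itself.

\vskip 10pt
{\bf Proof of Theorem 4.1.} Passing to $f-f(0)$ and interpolating, we may assume that $f(0)=0$ and that $f$ attains its maximum $\mu\ge0$ at some $t_0$. Define $g,h$ by (\ref{gh}) and put $\phi=\mu-h$. This function is increasing and convex, and $\phi(0)=0$. Moreover $f\le\mu-\phi$, with equality to the right of $t_0$. By Fact 1, there are unitaries $V_i$ with
\begin{equation}\label{m0}
\phi(C)\ge\sum_{i=1}^mV_i\phi(A_i)V_i^*.
\end{equation}

Let $N$ be the number of eigenvalues of $A_1\oplus\dots\oplus A_m$ that exceed $t_0$, and let $q=\min\{N,n\}$. Select the $q$ largest eigenvalues of this direct sum. Write $A_i=\hat A_i\oplus\check A_i$, where $\hat A_i$ carries the selected eigenvalues of $A_i$. If $q_i$ is the order of $\hat A_i$, then $\sum q_i=q$. Write also $C=\hat C\oplus\check C$, where $\hat C$ carries the $q$ largest eigenvalues of $C$.

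By (\ref{m0}), $\phi(C)\ge\sum T_i^*T_i$ for some $q_i\times n$ matrices $T_i$ with $T_iT_i^*=\phi(\hat A_i)$. By (\ref{gram}), the matrix $M=[T_iT_j^*]$, of order $q\le n$, satisfies $M\lesssim\phi(\hat C)$. At most $k$ of the $q_i$ are nonzero. Assign distinct $k$-th roots of unity $\omega_i$ to these indices and put $\Omega=\oplus\,\omega_iI_{q_i}$. Then $\frac1k\sum_{j=1}^k\Omega^jM\Omega^{-j}=\oplus\,\phi(\hat A_i)$. Hence
\begin{equation}\label{m1}
\mbox{some $k$-mean of $\phi(\hat C)$ dominates }\ \phi(\hat A_1)\oplus\dots\oplus\phi(\hat A_m).
\end{equation}
Subtracting from $\mu$, we see that
\begin{equation}\label{m2}
\mbox{some $k$-mean of $f(\hat C)$ is at most }\ \sum_{i=1}^mR_i,\qquad R_i\simeq f(\hat A_i)\oplus0_{q-q_i}.
\end{equation}

{\it Case 1: $N\le n$.} Here $\check A_i\le t_0$ for all $i$. Choose a subspace ${\cal E}\subset\mathbb C^n$ of dimension $n-q$ which is orthogonal to all the subspaces on which the $\hat A_i$ act. Interlacing gives $\check C\lesssim C_{\cal E}=\sum(A_i)_{\cal E}$. So, by Fact 1,
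$$
f(\check C)\le g(\check C)\le\sum_{i=1}^mR_i',\qquad R_i'\simeq g((A_i)_{\cal E}).
$$
Together with (\ref{m2}), this shows that some $k$-mean of $f(C)$ is at most $\sum(R_i\oplus R_i')$. Since $(A_i)_{\cal E}$ is a compression of $\check A_i\ge0$, we have $0_{q-q_i}\oplus(A_i)_{\cal E}\lesssim\check A_i$. Therefore
$$
R_i\oplus R_i'\lesssim f(\hat A_i)\oplus g(\check A_i)=f(A_i),
$$
and (\ref{mean}) follows.

In the remaining cases $N>n$, so that $q=n$ and $\hat C=C$. Let $\tau>t_0$ be the smallest selected eigenvalue. Then $\check A_i\le\tau$ and $\hat A_i\ge\tau$ for all $i$.

{\it Case 2: $N>n$ and $f(\tau)\ge0$.} By concavity $f\ge0$ on $[0,\tau]$. Hence $f(\check A_i)\ge0$ and $R_i\lesssim f(A_i)$, so (\ref{m2}) gives (\ref{mean}).

{\it Case 3: $N>n$ and $f(\tau)<0$.} Put $\rho=\phi(\tau)$, so that $\rho>\mu\ge0$. Since $(\phi(A_i)-\rho)_+=(\phi(\hat A_i)-\rho)\oplus0$, we may write (\ref{m1}) as
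\begin{equation}\label{m3}
\frac1k\sum_{j=1}^kW_j\phi(C)W_j^*=\rho I_n+\sum_{i=1}^mU_i(\phi(A_i)-\rho)_+U_i^*+S,\qquad S\ge0.
\end{equation}
By (\ref{m0}), an identity of the same form holds with $0$ in place of $\rho$ (and other $W_j,U_i,S$). Combine the two identities by Fact 3, giving (\ref{m3}) the weight $\theta=\mu/\rho$ and the other the weight $1-\theta$. With new unitaries, we obtain
$$
\frac1k\sum_{j=1}^kW_j\phi(C)W_j^*\ge\mu I_n+\sum_{i=1}^mU_i\,u(\phi(A_i))\,U_i^*,\qquad u(y)=\theta(y-\rho)_++(1-\theta)y.
$$
For $y\ge0$ we have $u(y)\ge(y-\mu)_+$. Also $(\phi-\mu)_+\ge-f$, because $f\ge0$ on $[0,t_0]$ and $\phi-\mu=-f$ beyond $t_0$. Hence $u(\phi(A_i))\ge-f(A_i)$. Since $f(C)\le\mu-\phi(C)$, (\ref{mean}) follows.\eop

{\bf Proof of Proposition 4.2.} We have $0<z<r$. Choose $x,y\in J$ with $0<x<z<y$ and $(k-1)x+y=kz$. Let $A_1,\dots,A_k$ be given by Example 2.5 for $C_0=\diag(x,\dots,x,y)\in{\cal S}_k$, and let the other $A_i$ be $0$. Then $f(A_i)=0$ for all $i$, while $f(C)_+$ has rank $k-1$ and $f(C)_-$ has rank one. Suppose that $\sum_{j=1}^lw_jF_j\le0$, with $w_j>0$ and $F_j\simeq f(C)$. Then
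$$
\sum_{j=1}^lw_j(F_j)_+\le\sum_{j=1}^lw_j(F_j)_-.
$$
The range of the right-hand side has dimension at most $l$. It contains the ranges of $(F_1)_+$ and $(F_1)_-$, which are orthogonal. So $l\ge k$.\eop

For $n\ge m$, the same example shows that the number $m-1$ of conjugates in (\ref{rem}) cannot be lowered: $(C-z)_+$ has rank one, and the remainder must have rank at least $m-1$. It also shows that Theorem 2.1 has no literal extension to three summands, since $f(C)_+\le Wf(C)_-W^*$ is impossible when $k\ge3$.

\head{References}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item M.~A.~Aouichaoui and E.-Y.~Lee, Solutions to some open problems in matrix analysis, arXiv:2609.20094.
\item K.~M.~R.~Audenaert and F.~Kittaneh, Problems and conjectures in matrix and operator inequalities, Banach Center Publ.\ 112 (2017) 15--31.
\item J.~S.~Aujla and J.-C.~Bourin, Eigenvalue inequalities for convex and log-convex functions, Linear Algebra Appl.\ 424 (2007) 25--35.
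\item J.-C.~Bourin, Hermitian operators and convex functions, J.\ Inequal.\ Pure Appl.\ Math.\ 6 (2005); arXiv:math/0601318.
\item J.-C.~Bourin and E.-Y.~Lee, Unitary orbits of Hermitian operators with convex or concave functions, Bull.\ London Math.\ Soc.\ 44 (2012) 1085--1102.
\item J.-C.~Bourin and M.~Uchiyama, A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$, Linear Algebra Appl.\ 423 (2007) 512--518.
\item W.~Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bull.\ Amer.\ Math.\ Soc.\ 37 (2000) 209--249.
\item A.~A.~Klyachko, Stable bundles, representation theory and Hermitian operators, Selecta Math.\ 4 (1998) 419--445.
\item C.-K.~Li and Y.-T.~Poon, Principal submatrices of a Hermitian matrix, Linear Multilinear Algebra 51 (2003) 199--208.
\item P.~Massey, Non-commutative Schur-Horn theorems and extended majorization for Hermitian matrices, arXiv:0712.2246.
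\item P.-E.~Paradan, Horn problem for quasi-hermitian Lie groups, arXiv:2006.08166.
\item S.~Yu.~Rotfel'd, The singular values of a sum of completely continuous operators, Topics in Mathematical Physics 3, Consultants Bureau (1969) 73--78.
\item R.~C.~Thompson and L.~J.~Freede, Eigenvalues of partitioned hermitian matrices, Bull.\ Austral.\ Math.\ Soc.\ 3 (1970) 23--37.
\item J.~Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854.
\end{enumerate}
}

\end{document}
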